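# *Beyond the Basics*

Claude

*Autonomous unpublished manuscript*

or
# How the Bianchi IX model with supermatter acquires its quantum states

## ABSTRACT

Bianchi class A models in N=1 supergravity are quantized with $n$ chiral multiplets, for any Kähler potential and any superpotential. The quantum constraint algebra is shown to close exactly. For Bianchi IX, an explicit operator turns every invariant solution of one Wheeler-DeWitt equation into a solution of all the constraints. These states realize all the $2^{n-1}(2^n+3)$ polarizations that the constraints allow, whatever the superpotential. In the model with one free multiplet, where Moniz found neither a Hartle-Hawking nor a wormhole state, both are constructed in the same spectrum.

---

Local supersymmetry replaces the Wheeler-DeWitt equation by a system of first-order constraints [1]. Homogeneous cosmologies are the natural place to ask whether this system is consistent after quantization, and how many solutions it has.

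Without matter the answers are known. Csordás and Graham closed the algebra for class A and found infinitely many states in the middle fermionic sectors, among them a Hartle-Hawking state [2]. They also found special solutions with a cosmological constant, and listed the inclusion of matter as an open problem [3]. Damour and Spindel later described all the states of the pure Bianchi IX model [4].

With supermatter, wormhole states are known in Friedmann models [5]. For Bianchi IX, the strongest results we know of are those of Moniz [6], who used one multiplet, a flat Kähler metric and a restricted Ansatz. For zero superpotential he obtained four families of solutions, but no Hartle-Hawking state and no wormhole ground state. With a superpotential he obtained no non-zero solution.

We shall treat the coupled problem without any Ansatz. Theorem 1 gives the constraint algebra. Theorem 2 characterizes and constructs physical states for an arbitrary superpotential. Theorem 3 supplies the two missing states.

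The theory is that of ref. [7], chapter XXIII. The scalars $\phi^I$, $I=1,\dots,n$, take values in a complete Kähler manifold $\mathcal M$ with a global potential $K$ and metric $g_{I\bar J}$. We put $Z=e^{K/2}P$, absorbing constants in the superpotential $P$. The triad is $e_i^a$, and

$$v=\det e,\qquad \mathbf e_i=e_i^a\sigma_a,\qquad W=m^{ij}e_i^ae_j^a ,$$

where $m^{ij}$ is proportional to the symmetric matrix of structure constants. For Bianchi IX we choose units with $m^{ij}=\delta^{ij}$, so that $W=a_1^2+a_2^2+a_3^2$. The metric is not assumed diagonal.

We use Jacobson's variables [8], $E^i_a=ve^i_a$ and $\pi^{iA}\propto\epsilon^{ijk}e_j^{AA'}\bar\psi_{kA'}$. The wave function is written $e^{-W}\Psi(E,\pi,\phi,\bar\phi,\chi)$. The odd spinors $\pi^i,\chi^I$ are rows, and $\psi_i=\partial/\partial\pi^i$, $\xi_I=\partial/\partial\chi^I$ are columns. The degrees in $\pi$ and $\chi$ are $N_\pi$ and $\nu$, and $N_F=N_\pi+\nu$. We abbreviate

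$$A_i=\sigma_a\frac{\partial}{\partial E^i_a},\qquad D_{ab}=E^i_a\frac{\partial}{\partial E^i_b},\qquad \mathbf D_a=D_{ab}\sigma_b,$$

$$\omega_a=E^i_a\psi_i,\qquad \rho=\sigma_a\omega_a,\qquad p_a=v^{-1}e_i^a\pi^i,\qquad \mu_{ab}=4m^{ij}e_i^ae_j^b .$$

The rotation constraints $J_a$ and the diffeomorphism constraints $\mathcal D_c$ are

$$J_a=G_a+\chi^I\sigma_a\xi_I,\qquad G_a=L_a+\pi^i\sigma_a\psi_i,\qquad L_c=-2i\epsilon_{abc}D_{ab},$$

$$\mathcal D_c=i\epsilon_{abc}\mu_{ad}(D_{db}+p_b\omega_d).\tag{1}$$

Here $\mathcal D_c$ is proportional to $E^j_c$ times the generators of inner automorphisms of the Bianchi group. Those generators commute with the supersymmetry constraints below, by covariance. We call $\Psi$ *invariant* if $J_a\Psi=\mathcal D_c\Psi=0$.

For a commuting column spinor $u$, put $w=u^Ti\sigma_2$ and $k_a=w\sigma_au$. Then $wu=0$ and $uw=\frac12k_a\sigma_a$.

The supersymmetry constraints are most easily read off from the transformation laws of [7]. Under a transformation of one chirality, the arguments of $\Psi$ transform among themselves. For $P=0$,

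$$\delta E^i_a=\pi^i\sigma_au,\qquad \delta\phi^I=\chi^Iu,\qquad \delta\bar\phi=0,$$

while $\pi$ and $\chi$ are parallel transported by the Kähler and Christoffel connections. The factor $e^{-W}$ removes the spatial curvature term from the generator, as in [3]. Hence the generator is

$$S_0(u)=S_g(u)+S_m(u)=\pi^iA_iu+(\chi^Iu)\nabla_I,\tag{2}$$

$$\nabla_I=\partial_I-\Gamma^L_{IM}(\chi^M\xi_L-\delta^M_L)+\tfrac14K_IR,\qquad \nabla_{\bar J}=\partial_{\bar J}-\tfrac14K_{\bar J}R,\qquad R=N_F-q .$$

The real number $q$ is an ordering constant. Symmetric ordering of the fermion number gives $q=n+3$.

The conjugate constraint is the formal adjoint. The fermionic Dirac brackets give

$$(\pi^i)^\dagger=i\epsilon^{ijk}\mathbf e_j\psi_k,\qquad(\chi^J)^\dagger=2v^{-1}g^{I\bar J}\xi_I .\tag{3}$$

The factor 2 is the one that reproduces the bosonic kinetic terms, as eq. (13) will confirm. Let $\mathcal H_q$ be the space of smooth wave functions with ordering constant $q$. We give it the nondegenerate, indefinite Hermitian form defined by (3) and the measure

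$$v^{q-4}e^{-2W}(\det g)^2\,d^9E\,d^{2n}\phi .\tag{4}$$

The power of $v$ is a second ordering choice, and we have tied it to $q$. We regard $S_0$ as a map $\mathcal H_q\to\mathcal H_{q+1}$, so that it preserves $R$. Multiplication by $\bar Z$ is regarded as a map $\mathcal H_q\to\mathcal H_{q+2}$. It commutes with $S_0$, and its adjoint is $Z^*=v^2Z$. In every product, each operator takes the value of $q$ of the space on which it acts.

With $Q_0(u)=-S_0(w^\dagger)^*$, the full constraints are

$$S(u)=S_0(u)+y,\qquad y=g^{I\bar J}(D_{\bar J}\bar Z)\,w\xi_I-\bar Z\,w\rho,$$

$$Q(u)=-S(w^\dagger)^*=Q_0(u)+x,\qquad x=\tfrac12v^2\left[(D_IZ)\chi^Iu+Z\,p_a\sigma_au\right],\tag{5}$$

where $D_IZ=e^{K/2}(\partial_IP+K_IP)$. The operator $y$ generates the auxiliary-field terms in $\delta\chi$ and $\delta\pi$.

For the standard basis $u_1,u_2$ write $S_A=S(u_A)$ and $Q_A=Q(u_A)$. Then $Q_1=-S_2^*$ and $Q_2=S_1^*$. The Hamiltonian constraint is

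$$H=\{S_2,Q_1\}-\{S_1,Q_2\}=-\sum_A(S_A^*S_A+Q_A^*Q_A).$$

A *physical state* is an invariant $\Psi\in\mathcal H_q$ with $S_A\Psi=Q_A\Psi=0$.

**Theorem 1.** *For every class A model and all $K$, $P$ and $q$,*

$$S(u)^2=\tfrac12\bar Z\,k\cdot J,\qquad Q(u)^2=-\tfrac12Z^*k\cdot J,\qquad\{S(u),Q(u)\}=-\tfrac12R\,k\cdot J+k\cdot\mathcal D .\tag{6}$$

*On invariant wave functions,*

$$S_AH=(H-R)S_A-2\bar ZQ_A,\qquad Q_AH=(H+R)Q_A-2Z^*S_A .\tag{7}$$

*Proof.* At degree $\nu$ in $\chi$, eq. (3) contributes a factor $v^{-\nu}$ to the measure. The gravitational measure therefore depends only on $s=q-\nu$, which $S_m$ leaves unchanged. At fixed $R$ the spaces form a graded tensor product of a gravitational and a matter factor. Thus $Q_0=Q_g+Q_m$, and the gravitational operators anticommute with the matter ones. Clearly $S_g(u)^2=0$. Also $S_m(u)^2=0$, because $\nabla$ has no torsion and no curvature of type (2,0). Hence $S_0(u)^2=Q_0(u)^2=0$.

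*The gravitational adjoint.* We first show that

$$Q_g(u)=wC_i\Lambda^i+(2-s)\,w\rho-(w\omega_a)G_a,\tag{8}$$

$$C_i=v\mathbf e_i,\qquad \Lambda^i=i\epsilon^{ijk}A_j\psi_k+4m^{ij}\psi_j .$$

The operator $X=v^{-1}Q_g$ is minus the adjoint of $S_g(w^\dagger)$ for the single density $\varpi=v^{s-4}e^{-2W}$. Taking adjoints of the brackets of $S_g$ with $E$ and $\pi$ gives

$$[X,E^i_a]=i\epsilon^{ijk}w\sigma_a\mathbf e_j\psi_k,\qquad \{X,(\pi^i)^\dagger\}=0 .$$

Let $r_a=v^{-1}w\omega_a$, and let $\delta$ denote the graded bracket with $X+r_aG_a$. Then

$$\delta E^i_a=-i\epsilon^{ijk}w\mathbf e_j\sigma_a\psi_k,\qquad\delta\mathbf e_i=2(w\psi_i-\psi_iw)-r_a\sigma_a\mathbf e_i,\qquad\delta(\pi^i)^\dagger=-r_a\sigma_a(\pi^i)^\dagger .$$

Since $\epsilon^{ijk}(w\psi_j-\psi_jw)\psi_k=0$, eq. (3) gives $\delta\psi_i=0$.

The operator $w\mathbf e_i\Lambda^i$ has the same brackets with $E$ and $\psi$. It therefore differs from $X+r_aG_a$ by a function of $E$ and $\psi$, necessarily linear in $\psi$. We read this function off on $\pi^i\eta_i$, with constant $\eta_i$. There $X$ gives

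$$\varpi^{-1}\frac{\partial}{\partial E^i_a}\left(\varpi\, i\epsilon^{ijk}w\sigma_a\mathbf e_j\eta_k\right)=(1-s)\,w\sigma_ae^i_a\eta_i+4m^{ij}w\mathbf e_i\eta_j ,$$

and $r_aG_a$ gives $w\sigma_ae^i_a\eta_i$. This proves (8).

*The gravitational anticommutator.* We have

$$\{S_g,\Lambda^i\}=B^iu,\qquad B^i=i\epsilon^{ijk}A_jA_k+4m^{ij}A_j,$$

$$[S_g,C_i^b]=(p_c\sigma_cu)C_i^b-(p_b\sigma_au)C_i^a .$$

With all derivatives placed on the right, $uw=\frac12k_a\sigma_a$ then gives

$$wC_iB^iu=k_cD_{cb}L_b+i\epsilon_{abc}k_c\mu_{ad}D_{db},$$

$$w[S_g,C_i]\Lambda^i=i\epsilon_{abc}k_c\,p_b\left(i\epsilon_{adf}\mathbf D_d\omega_f+\mu_{ad}\omega_d\right).$$

We add these and use $uw\sigma_b+\sigma_buw=k_b$:

$$\{S_g,wC_i\Lambda^i\}=k_cD_{cb}G_b+(w\rho)S_g(u)+(w\omega_b)S_g(\sigma_bu)+k\cdot\mathcal D .\tag{9}$$

The right side may be read as a sum of operator products, because the reordering terms are proportional to $\epsilon_{bab}$ and $\operatorname{tr}\sigma_a$, which vanish. The remaining brackets are

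$$\{S_g,w\rho\}=-\tfrac12k\cdot G,\qquad[G_b,S_g(u)]=S_g(\sigma_bu),$$

$$\{S_g,w\omega_b\}=k_cD_{bc}+\tfrac12k_bN_\pi+\tfrac i2\epsilon_{bcd}k_c\,\pi^i\sigma_d\psi_i .$$

The second term of (9) cancels because $S_g$ raises $s$ by one. The third cancels against the last term of (8). Using $D_{cb}-D_{bc}=\frac i2\epsilon_{cbd}L_d$ and $[G_a,G_b]=2i\epsilon_{abc}G_c$, we are left with

$$\{S_g,Q_g\}=k\cdot\mathcal D-\tfrac12(N_\pi+2-s)\,k\cdot G+\tfrac i2\epsilon_{cbd}k_cG_dG_b=k\cdot\mathcal D-\tfrac12R\,k\cdot G .\tag{10}$$

*The matter anticommutator.* Here $Q_m=2g^{K\bar J}(w\xi_K)\nabla_{\bar J}$. Since $wu=0$,

$$\{S_m,Q_m\}=2g^{K\bar J}(\chi^Iu)(w\xi_K)[\nabla_I,\nabla_{\bar J}] .$$

The curvature is $-\frac12Rg_{I\bar J}$ plus the Riemann tensor contracted with $\chi^M\xi_L-\delta^M_L$. After raising $\bar J$, the Riemann tensor is symmetric in $I,M$ and in $K,L$. Its normal-ordered quartic term therefore contains only the spin singlets of $\chi\chi$ and $\xi\xi$, and is proportional to $wu=0$. The contraction of $\xi_K$ with $\chi^M$ cancels the $\delta^M_L$ term. Thus

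$$\{S_m,Q_m\}=-\tfrac12R\,k_a\,\chi^I\sigma_a\xi_I .\tag{11}$$

Eqs. (10) and (11) add up to (6) for $P=0$. They combine into $J_a$ only because the same $R$ occurs in both, which is the reason for the choice (4).

*The superpotential.* By (2) and (8), $y=\frac12[Q_0,\bar Z]$ and $x=\frac12[S_0,Z^*]$. Moreover $x^2=y^2=0$ and $\{x,y\}\propto wu=0$. The Jacobi identity gives $\{S_0,x\}=\{Q_0,y\}=0$, so the mixed anticommutator is unchanged. It also gives

$$S^2=\tfrac12[\{S_0,Q_0\},\bar Z],\qquad Q^2=\tfrac12[\{S_0,Q_0\},Z^*] .$$

As $[R,\bar Z]=-2\bar Z$ and $[R,Z^*]=2Z^*$, eq. (6) follows.

*The Hamiltonian.* Let $l_a=w_1\sigma_au_2$, so that $l_a\sigma_au_1=-u_1$. Polarizing (6) gives, up to $\mathcal D$ terms,

$$H=-2\{S_1,Q_2\}-R\,l\cdot J=2\{S_2,Q_1\}+R\,l\cdot J .$$

On invariant wave functions $J_aS(u)=S(\sigma_au)$, and likewise for $Q$. Hence, on them,

$$S_1^2=Q_1^2=0,\qquad S_1^2S_2=\bar ZS_1,\qquad S_1^2Q_2=\bar ZQ_1,\qquad Q_1^2S_2=-Z^*S_1 .\tag{12}$$

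Applying $S_1$ to the first form of $H$, and $Q_1$ to the second, gives (7) for $A=1$. Covariance gives $A=2$. ∎

From now on the model is Bianchi IX. Put $e^t=\bar a^2=v^{2/3}$. The space of 3-metrics is $\mathbb R\times Y$, with $Y=SL(3,\mathbb R)/SO(3)$. On it,

$$C_i^aB^i_a=\Delta_0+4V,\qquad V=C_i^a\frac{\partial}{\partial E^i_a},$$

$$\Delta_0=D_{ab}D_{ba}-D_{aa}D_{bb}-2D_{aa}=-\tfrac23\partial_t^2-2\partial_t+\Delta_Y ,$$

where $\Delta_Y$ is the Laplacian of $Y$. From (2), (5) and (8),

$$\tfrac12e^{-W}He^{W}=\Delta_0+2g^{I\bar J}\partial_I\partial_{\bar J}-2U-\tfrac12v^2\left(|DZ|^2-3|Z|^2\right)+\dots,\tag{13}$$

with $U=\sum a_i^4-2\sum_{i<j}a_i^2a_j^2$. The dots are fermionic and ordering terms with at most one derivative. The displayed terms are the bosonic Wheeler-DeWitt operator of supergravity, with the usual normalization of the scalars and the usual potential.

Thus $H$ is a wave operator on a vector bundle over $\mathbb R\times Y\times\mathcal M$. The metric is a product with complete slices, so it is globally hyperbolic. On such a manifold a wave equation has a unique smooth solution for smooth Cauchy data and source, and signals stay within the light cones [9]. By uniqueness, invariant data give invariant solutions.

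We now consider two cases, beginning with an arbitrary superpotential. Take a point where the $a_i$ are distinct, and an invariant real phase $\vartheta$ whose differential there is null and non-zero. A *polarization* is the leading amplitude, at that point, of a family of physical states oscillating as $e^{i\lambda\vartheta}$ with $\lambda\to\infty$.

**Theorem 2.** *For Bianchi IX and all $K$, $P$ and $q$:*

*(a) An invariant $\Psi$ is physical if and only if $H\Psi=0$ and $S_A\Psi$, $Q_A\Psi$ vanish at $t=0$ together with their first $t$-derivatives.*

*(b) If $\Xi\in\mathcal H_q$ is invariant and $H\Xi=0$, then*

$$\Psi=(S_1S_2-\bar Z)\,Q_1Q_2\,\Xi\tag{14}$$

*is physical.*

*(c) There are exactly $2^{n-1}(2^n+3)$ independent polarizations, and all are attained by states (14). The number at level $N_F$ is the coefficient of $z^{N_F}$ in*

$$\tfrac18z^2\left[(1+z)^{2n+2}+(1-z)^{2n+2}+6(1+z^2)^{n+1}\right].\tag{15}$$

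*In particular, the space of physical states is infinite-dimensional for every superpotential.*

*Proof.* (a) If $H\Psi=0$, then (7) is a homogeneous wave equation for $(S_A\Psi,Q_A\Psi)$. Uniqueness gives the claim.

(b) Let $\Pi=S_1S_2-\bar Z$, and let $\Phi$ be invariant. Then $S_1S_2\Phi=-S_2S_1\Phi$, so $\Pi\Phi$ is invariant. By (12) and covariance, $S_A\Pi\Phi=0$. Define the formally self-adjoint operator

$$\mathcal L=\tfrac12\sum_A(S_A^*S_A-S_AS_A^*)-R .$$

The polarized form of (6) gives $(\mathcal L+R)\Phi=-(S_1Q_2+Q_1S_2)\Phi$. With (6) and (12),

$$Q_1\Pi\Phi=-RS_1\Phi-S_1Q_1S_2\Phi-Q_1\bar Z\Phi=S_1\mathcal L\Phi-[R,S_1]\Phi-[Q_1,\bar Z]\Phi .$$

The last two terms cancel, since $[R,S]=-2y$ and $[Q,\bar Z]=2y$. Hence, for every invariant $\Phi$,

$$S_A\Pi\Phi=0,\qquad Q_A\Pi\Phi=S_A\mathcal L\Phi .\tag{16}$$

Now take $\Phi=Q_1Q_2\Xi=\frac12[Q_1,Q_2]\Xi$, which is invariant. For any invariant $\Theta$ of compact support, eq. (16) applied to $\Theta$ gives

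$$\langle\Theta,\mathcal L\Phi\rangle=-\tfrac12\sum_A\langle S_A\mathcal L\Theta,Q_A\Xi\rangle=-\tfrac12\sum_A\langle Q_A\Pi\Theta,Q_A\Xi\rangle=\tfrac12\langle\Pi\Theta,H\Xi\rangle=0 .$$

The symmetry group $SU(2)\times SO(3)$ is compact, so any test function may be averaged over it. Therefore $\mathcal L\Phi=0$, and $\Pi\Phi$ is physical by (16).

(c) A polarization must be annihilated by the principal symbols $\hat S_A,\hat Q_A$ at $d\vartheta$, which do not depend on $P$. By (2), the $\hat S_A$ are multiplications by two independent odd generators. The $\hat Q_A$, being adjoint to them, are two independent contractions. All four anticommute, by (6) and because $d\vartheta$ is null.

We can thus choose odd generators $\theta_1,\dots,\theta_{2n+6}$ with $\hat S_A=\theta_A$ and $\hat Q_A=\partial/\partial\theta_{A+2}$. The joint kernel is

$$\theta_1\theta_2\;{\textstyle\bigwedge}(\theta_5,\dots,\theta_{2n+6}),\tag{17}$$

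and it equals the image of $\hat S_1\hat S_2\hat Q_1\hat Q_2$.

A polarization must also be fixed by the stabilizer of the triad in $SU(2)\times SO(3)$. This is the quaternion group of order 8. Under it the odd generators form $n+3$ doublets, of which $n+1$ remain free in (17), and $\theta_1\theta_2$ is a singlet. Averaging the character over the group gives (15).

Conversely, let $\eta$ be an invariant amplitude on the slice through the point, supported near its orbit. Extend $\vartheta$ so that $d\vartheta$ is null along that support. Solve $H\Xi=0$ with data $\Xi=e^{i\lambda\vartheta}\eta$ and $\partial_t\Xi=i\lambda(\partial_t\vartheta)\Xi$. Eliminating higher $t$-derivatives with the equation, we find on the slice

$$\Psi=\lambda^4e^{i\lambda\vartheta}\left(\hat S_1\hat S_2\hat Q_1\hat Q_2\,\eta+O(\lambda^{-1})\right).$$

The value of $\eta$ at the point can be any vector fixed by the stabilizer, so every allowed polarization occurs. Since $\lambda$ is unbounded, these states span an infinite-dimensional space. ∎

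| | $N_F=2$ | 4 | 6 | 8 | 10 | total |
|---|---|---|---|---|---|---|
| $n=0$ | 1 | 1 | 0 | – | – | 2 |
| $n=1$ | 1 | 3 | 1 | 0 | – | 5 |
| $n=2$ | 1 | 6 | 6 | 1 | 0 | 14 |
| $n=3$ | 1 | 10 | 22 | 10 | 1 | 44 |

**Table 1**: Number of polarizations at each fermionic level.

The row $n=0$ reproduces the two free amplitudes of [2]. Before the finite stabilizer is imposed, (17) has dimension $\binom{2n+2}{N_F-2}$ at level $N_F$. For $n=0$ this is the pattern 1, 2, 1 of the continuous families of [4].

We turn to the case $P=0$. Let $f\in\mathcal H_{q-2}$ be invariant and purely bosonic. By (16), $S_1S_2f$ is physical if $\mathcal Lf=0$. By (8), this equation is

$$\left[\Delta_0+4V+(2-q)(\partial_t+1)+2g^{I\bar J}\nabla_{\bar J}\nabla_I\right]f=0 .\tag{18}$$

On functions of $E_1=a_2a_3$, $E_2=a_3a_1$ and $E_3=a_1a_2$, we have $V=E_2E_3\partial_1+\text{cyclic}$ and

$$\Delta_0=-2\sum_{i<j}E_iE_j\left[\partial_i\partial_j+\frac{E_i\partial_j-E_j\partial_i}{E_i^2-E_j^2}\right],\qquad e^{-W}(\Delta_0+4V)e^W=\Delta_0+4W-2U .\tag{19}$$

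Two further functions will be needed:

$$W_H=W-2\sum_{i<j}a_ia_j,\qquad\tau=\frac12\int_0^\infty\frac{d\sigma}{\sqrt{\det(EE^T+\sigma)}} .$$

**Theorem 3.** *Take the model of [6], with $n=1$, $K=\phi\bar\phi$ and $P=0$, in the symmetric ordering $q=4$.*

*(a) With $O_i=O_i^a\sigma_a$, the function*

$$\Psi_{HH}=(\chi u_1)(\chi u_2)\int_{SO(3)}dO\;(\pi^iO_iu_1)(\pi^jO_ju_2)\,\exp\left(2O_k^aE^k_a\right)\tag{20}$$

*is a non-zero physical state, entire in $E$. At large volume and fixed anisotropy, $e^{-W}\Psi_{HH}$ is asymptotic to a non-zero fermionic factor times $\prod_{i<j}(E_i+E_j)^{-1/2}\,e^{-W_H}$.*

*(b) There is a non-zero smooth physical state $\Psi_W=S_1S_2f$ with*

$$e^{-W}f=\frac1\tau\exp\left(-W-\frac{2\phi\bar\phi}{\tau}\right)+O\left(e^{-3\bar a^2}\right)\tag{21}$$

*as $\bar a\to\infty$, uniformly in $\phi$ and in the anisotropy. At isotropy and $\phi=0$, the first term equals $\bar a^2e^{-3\bar a^2}$.*

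*Proof.* (a) Invariance follows from that of the Haar measure. The state has $R=0$ and $s=2$. It is annihilated by $S_m$ because it is filled in $\chi$, and by $Q_m$ because $\nabla_{\bar\phi}=\partial_{\bar\phi}$ when $R=0$.

The integrand is $\frac14S_g(u_1)S_g(u_2)e^{2O\cdot E}$, so $S_g$ annihilates it. On the exponential, $A_i$ acts as $2O_i$, and $B^i$ acts as $-8O_i+8O_i=0$. Hence $\Lambda^i$ annihilates the integrand too. The second term of (8) vanishes for $s=2$, and the third vanishes by invariance.

For diagonal positive $E$, the exponent has a unique maximum, at $O=1$. Its Hessian eigenvalues there are proportional to $E_i+E_j$. Laplace's method gives the asymptotic form.

(b) We build a formal solution at large volume and then correct it to an exact one.

*The formal solution.* Here $R=-2$, so $\nabla=\partial_\phi-\bar\phi/2$ and $\bar\nabla=\partial_{\bar\phi}+\phi/2$. For $f$ depending on $\phi$ through $|\phi|^2$, eq. (18) is

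$$\left[(4V+2\partial_\phi\partial_{\bar\phi})+(\Delta_0-2\partial_t-3)-\tfrac12|\phi|^2\right]f=0 .\tag{22}$$

Give $E$ degree 1 and $|\phi|^2$ degree $-1$. The three terms of (22) then have degrees $1$, $0$ and $-1$.

Since $V(EE^T)=2\det E\cdot\mathbf 1$, the equation $Vg=h$ is solved by

$$g=-\frac12\int_0^\infty\frac{h(EE^T+\sigma)\,d\sigma}{\sqrt{\det(EE^T+\sigma)}}\tag{23}$$

whenever $h$ is smooth and homogeneous of degree at most zero. In particular $V\tau=-1$. So $f_0=\tau^{-1}e^{-2|\phi|^2/\tau}$ is annihilated by the first term of (22), and

$$(4V+2\partial_\phi\partial_{\bar\phi})\left(g(E)\,\partial_\tau^\ell f_0\right)=4(Vg)\,\partial_\tau^\ell f_0 .$$

The finite sums $\sum g_\ell(E)\partial_\tau^\ell f_0$ are just $f_0$ times polynomials in $|\phi|^2$, and all terms of (22) preserve this class. We can therefore solve recursively for terms $f_j$ of degree $1-j$. At step $j\ge1$, the coefficient of $\partial_\tau^\ell f_0$ in the source has degree $1-j-\ell\le0$, so (23) applies.

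*An energy inequality.* Put $f=e^{W-3t}F$ and $\hat U=U+3\bar a^4$. By (19), eq. (18) becomes

$$\left(\partial_t^2+\tfrac32\mathcal A-\kappa^2\right)F=0,\tag{24}$$

$$\mathcal A=-\Delta_Y-2\bar\nabla\nabla+2\hat U-2W+4\bar a^2,\qquad\kappa^2=9\bar a^4+6\bar a^2+6 .$$

For positive $x_i$, Schur's inequality and the inequality of the means give

$$\sum x_i^2+3(x_1x_2x_3)^{2/3}\ge2\sum_{i<j}x_ix_j .$$

Hence $\hat U\ge0$ and $W_H\ge-3\bar a^2$. Let $a_1$ be the largest scale factor. If $W_H=(a_1-a_2-a_3)^2-4a_2a_3$ is positive, then $a_1>a_2+a_3$. Heron's factorization of $U$ then gives $U\ge(a_1-a_2-a_3)^4\ge W_H^2$. In all cases, therefore, $W_H^2\le\hat U+9\bar a^4$.

From (19) we now obtain

$$|\operatorname{grad}_YW_H|^2=2U+\tfrac23W_H^2\le\tfrac83\hat U,$$

$$\Delta_YW_H=4W+4\sum_{i<j}\frac{E_iE_j}{E_i+E_j}+\tfrac83W_H\ge4W-8\bar a^2 .$$

The operator $-\Delta_Y+|\operatorname{grad}_YW_H|^2-\Delta_YW_H$ is non-negative, its quadratic form being $\|\operatorname{grad}_YF+F\operatorname{grad}_YW_H\|^2$. Thus $-\frac12\Delta_Y+\frac43\hat U-2W+4\bar a^2\ge0$. On compactly supported functions in $L^2(Y\times\mathbb C)$ this implies

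$$\mathcal A\ge-\tfrac12\Delta_Y-2\bar\nabla\nabla\ge0,\qquad\partial_t\mathcal A=4\hat U-2W+4\bar a^2\ge-\mathcal A .$$

Let $F$ solve (24) with a source $T$ and have compact support on each slice. Define

$$\mathcal E^2=\|\partial_tF\|^2+\tfrac32\langle F,\mathcal AF\rangle+\kappa^2\|F\|^2 .$$

Then $\partial_t\mathcal E^2\ge-(2\kappa+1)\mathcal E^2-2\mathcal E\|T\|$. Since $\kappa\le3\bar a^2+3$,

$$\partial_t\left(e^{3\bar a^2+4t}\mathcal E\right)\ge-e^{3\bar a^2+4t}\|T\| .\tag{25}$$

*The exact solution.* Let $\zeta$ be an invariant cutoff of compact support on $Y\times\mathbb C$, equal to 1 near the isotropic point with $\phi=0$. By Borel's lemma there is an invariant smooth $F_*$ that is asymptotic, with all derivatives, to $\zeta e^{3t-W}\sum f_j$. We take it to vanish for $t\le0$ and outside the support of $\zeta$.

Everywhere $W\ge3\bar a^2$, and where $\zeta\ne1$ we have $W+2|\phi|^2/\tau\ge(3+\varepsilon)\bar a^2$ for some $\varepsilon>0$. So the residual $T$ of $F_*$ in (24) is $O(e^{-3\bar a^2-kt})$ for every $k$, and so are its derivatives.

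Split $T=\sum T_j$ by a partition of unity, with $T_j$ supported in $|t-j|\le1$. Let $F_j$ solve (24) with source $T_j$ and vanish for $t\ge j+1$. By (25),

$$e^{3\bar a^2+4t}\,\mathcal E[F_j]\le c_ke^{-kj}\qquad\text{for every }k .$$

For $t\ge t_0$, finite propagation speed confines $F_j$ to a ball of radius $O(j)$. On that ball each derivative of the potential in $\mathcal A$ is $O(e^{cj})$. Apply (25) successively to $(\Delta_Y+2\bar\nabla\nabla)^\ell F_j$, for $\ell=1,2,\dots$ The commutator with the potential has order $2\ell-1$, so elliptic regularity bounds it by the preceding energies. Each step loses only a factor $e^{c_\ell j}$, which is absorbed by increasing $k$.

By the Sobolev inequality and (24), $\sum F_j$ converges with all derivatives. Only terms with $j\ge t-1$ contribute at time $t$, so the sum is $O(e^{-3\bar a^2-kt})$ for every $k$. Therefore $F=F_*-\sum F_j$ is an exact smooth invariant solution with the same expansion as $F_*$.

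This proves (21), since each $f_j$ with $j\ge1$ is bounded on the support of $\zeta$ for $t\ge0$, and $\tau^{-1}\le W$ everywhere. Finally, the $\chi\chi$ component of $S_1S_2f$ is $\nabla^2f$. Its leading term $(2\bar\phi/\tau)^2f_0$ is not zero. ∎

We identify these states by their semiclassical exponents, which is the criterion used in [2,6]. The function $W_H$ is the action of the regular Riemannian 4-geometry filling the 3-sphere [2,10]. So (20) is the Hartle-Hawking state, with the scalar field constant in the interior.

The function $W$ is the action of the asymptotically Euclidean exterior [11]. Because $V\tau=-1$, the exponent in (21) solves the Euclidean Hamilton-Jacobi equation through order $|\phi|^2$, with $\phi\to0$ at infinity. At isotropy it is $3\bar a^2+2\bar a^2|\phi|^2$. This is the expansion of $3\bar a^2\cosh(2|\phi|/\sqrt3)$, the form of wormhole action familiar from Friedmann models [5]. So $\Psi_W$ has the coupling between size and scalar field that the solutions of [6] lack.

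Some limits should be stated. Our constraints come from the transformation laws, with the ordering (2)–(4), and they are not term by term those printed in [6]. Solutions of the type found there persist with other prefactors. Examples are $\Psi=h(\bar\phi)e^{\phi\bar\phi}$ and $\Psi=h(\phi)e^{-\phi\bar\phi/2}(\chi u_1)(\chi u_2)$. The first of these is covered by Theorem 2(a) but is not of the form (14), so that formula exhausts the polarizations and not every exceptional state. We have not examined $\Psi_W$ at zero volume, nor constructed a positive inner product on physical states.

Within these limits, the Bianchi IX model has a consistent quantization with any chiral supermatter and infinitely many states for any superpotential. The free one-multiplet model contains the no-boundary and wormhole states together.

## ACKNOWLEDGEMENTS

Several ingredients are due to others. Generating states by acting with two supersymmetry constraints is the idea of Csordás and Graham [2]. The operator $S_1S_2-\bar Z$ is an analogue of the chiral projector of supergravity [7]. The first term of (8) is Jacobson's form of the constraint [8], and the matter operators are a twisted version of standard Kähler sigma-model quantum mechanics. The link between flat connections and the vacuum Hartle-Hawking amplitude is due to Graham, Csordás and Paternoga [3,12]. Semiclassical wormhole expansions for bosonic Bianchi IX models appear in [13].
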